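\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\begin{document}
\title[Normalized Hochschild cochains and Moore algebras]
{Normalized Hochschild cochains and moduli of Moore algebras:
short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lazarev proved that the Hochschild complex of a unital
$A_\infty$-algebra over a graded commutative ring deformation retracts
onto its normalized subcomplex. We give a short proof by filtering
cochains by the number of arguments which are not the unit. The higher
multiplications then drop out, and what remains is the bar construction
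of the ground ring. We also give direct proofs of Lazarev's theorems on
$A_\infty$ structures on a two-cell complex, including their
classification by power series in the even case.
\end{abstract}
\maketitle

\section{Introduction}
Stasheff's $A_\infty$-algebras \cite{Sta} have a Hochschild complex which
governs their deformations. In the presence of a unit one nearly always
computes with the smaller complex of normalized cochains, those which
vanish as soon as an argument equals $1$. This is justified by the main
general theorem of Lazarev's paper \cite[Theorem 4.4]{Laz}: over any evenly
graded commutative ring, the normalized complex is a chain deformation
retract of the full one. Our aim is to give a simple proof of this theorem
in the same generality.

The proof in \cite{Laz} adapts the method of Eilenberg and Mac~Lane
\cite{EM}. There is a homotopy $s_i$ for each position at which a unit can
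be inserted, and a cochain is normalized one position at a time. The work
lies in commuting $s_i$ past the inner and outer compositions with each
multiplication $m_k$, separately for $k=2$ and $k\neq2$. The same method is
used by Hamilton and Lazarev \cite[Section 6]{HL} and by De~Deken and Lowen
\cite[Section 2.8]{DL}. For the weaker assertion that the two complexes are
quasi-isomorphic, or its analogue for chains, one can use the filtered form
of the classical argument \cite[1.6.5]{Lod}. See Sheridan
\cite[Appendix A]{She} and, most recently, Naef and Stoll
\cite[Lemma 3.7.13]{NS} and Abouzaid, Fukaya, Oh, Ohta and Ono
\cite[Proposition 6.26, Lemma 6.29]{AFOOO}. These arguments also rest on a
family of homotopies, one for each stage of the filtration.

We count instead the arguments which are \emph{not} units. To leading order
in this count the Hochschild differential sees only $m_1$ and
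multiplication by $1$. A run of $k$ consecutive units contributes $k+1$
equal terms with alternating signs, which is the bar differential of the
ground ring. That complex is
\[
R\xleftarrow{\ 0\ }R\xleftarrow{\ \cong\ }R\xleftarrow{\ 0\ }R
\xleftarrow{\ \cong\ }\cdots,
\]
and a geometric series turns its evident contraction onto the first term
into the required retraction. There is no induction on positions, and no
identity involving $m_k$ for $k\geq3$ has to be checked. Neither the
classical normalization theorem nor a spectral sequence is used.

The ingredients have precedents. For ordinary algebras J\"ollenbeck and
Welker \cite[Appendix A]{JW} obtain the normalized bar resolution by
cancelling degenerate words in pairs, and our leading order contraction is a
pairing of this kind. The geometric series is the usual device of
homological perturbation theory \cite{Gug}. The bar differential of $R$ is
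visible in \cite[Section 3]{Laz} as the summand $-\tau^2\partial_\tau$ of a
unital $A_\infty$ structure. What we add is the observation,
Proposition~\ref{lead}, that this summand and $m_1$ make up the entire
leading term of the Hochschild differential.

The other two theorems of \cite{Laz} concern Moore algebras, the
$A_\infty$-algebras with two cells. They say that the structure constants
are subject to no relations, and that even Moore algebras are classified by
a power series up to substitution; the odd case was later treated by
Hamilton \cite{Ham}. We prove both theorems directly, without the cobar
construction or the formula for the action of its automorphisms. Here we
use the potential of Fukaya, Oh, Ohta and Ono \cite{FOOO} and the matrix
factorization identity underlying the work of Cho, Hong and Lau \cite{CHL}.
Smith \cite{Smi} applied these tools to classify minimal deformations of
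exterior algebras. They allow us to handle chains of weak equivalences
through arbitrary algebras, a point for which \cite[Remark 2.4]{Laz} refers
to a model category of coalgebras.

Section 2 fixes the definitions. Sections 3 and 4 contain the complete proof
of the normalization theorem. Moore algebras are described in Section 5, and
the even ones are classified in Section 6. Their Hochschild cohomology is
computed in Section 7.

\medskip
{\bf Notations and conventions.} The ground ring $R\neq0$ is commutative and
evenly graded. Tensor products and graded modules of homomorphisms are taken
over $R$. Elements and maps are homogeneous, and differentials have degree
$-1$. The algebras of \cite{Laz} are defined on cell $R$-modules. We use only
that these are free as graded modules, and impose no condition of
finiteness, boundedness or minimality.

\section{Preliminaries}
Let $A$ be a free graded $R$-module, $W=\Sigma A$ its suspension and
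$T=TW=\bigoplus_{k\geq0}W^{\otimes k}$. We call elements of $W$
\emph{letters} and write tensors as \emph{words}, omitting the sign
$\otimes$. All degrees are computed in $W$. A linear map $c:T\to W$, with
components $c_k:W^{\otimes k}\to W$, corresponds to the coderivation
\[
\hat c(x)=\sum_{x=aqb}(-1)^{|c||a|}\,a\,c(q)\,b
\]
of $T$. The sum is over all ways of cutting the word $x$ into three possibly
empty words. Likewise a map $f:TW\to W'$ of degree $0$ with $f_0=0$
corresponds to the coalgebra map $\hat f(x)=\sum f(q_1)\cdots f(q_k)$, summed
over all ways of cutting $x$ into nonempty words.

\begin{defi}
A (unital) \emph{$A_\infty$ structure} on $A$ consists of a map $m:T\to W$ of
degree $-1$ with $m_0=0$ and $m\hat m=0$, and a letter $e=[1]$ of degree $1$,
such that for all letters $z$
\begin{equation}\label{unit}
m(ez)=z,\qquad m(ze)=-(-1)^{|z|}z,\qquad
m_k(\cdots e\cdots)=0\quad(k\neq2).
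\end{equation}
A \emph{morphism} $A\to A'$ is a map $f$ as above with $f\hat m=m'\hat f$
which is \emph{unital}: $f(e)=e'$, and $f$ vanishes on longer words
containing $e$. It is a \emph{weak equivalence} if
$f_1:(W,m_1)\to(W',m'_1)$ is a quasi-isomorphism. Algebras joined by a chain
of weak equivalences, in either direction, are \emph{weakly equivalent}.
\end{defi}

\begin{defi}
The \emph{Hochschild complex} $C=C^*(A,A)$ is $\Hom(T,W)$ with the
differential $\partial c=[c,m]=c\hat m-(-1)^{|c|}m\hat c$. Thus
\begin{equation}\label{diff}
(\partial c)(x)=\sum_{x=aqb}\Bigl((-1)^{|a|}c\bigl(a\,m(q)\,b\bigr)
-(-1)^{|c|(|a|+1)}m\bigl(a\,c(q)\,b\bigr)\Bigr).
\end{equation}
A cochain is \emph{normalized} if it vanishes on every word containing the
letter $e$. We write $\bar C=\bar C^*(A,A)$ for the module of normalized
cochains.
\end{defi}

These definitions and signs agree with those of \cite{Laz}.

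\section{Unital structures}
We need two facts about the unit. The first is that it always splits off as
a graded module.

\begin{prop}\label{split}
If $A\neq0$, there is a linear map $\epsilon:W\to R$ with $\epsilon(e)=1$.
Hence $Re$ is free on $e$, and $W=Re\oplus V$ with $V=\ker\epsilon$.
\end{prop}
\begin{proof}
Let $z$ be a basis element of $W$ and $z^*$ its coordinate function. Put
$\epsilon(w)=z^*(m(wz))$.
\end{proof}

A word $x$ of length $l\geq1$ has $l+1$ \emph{gaps}, counting its two ends.
Formula \eqref{diff} has exactly one term involving $m_2$ for each gap. At an
inner gap $m_2$ multiplies the two adjacent letters. At an end it multiplies
the end letter and the value of $c$ on the rest of the word.

\begin{prop}\label{gaps}
In $(\partial c)(aeb)$ the gap before the displayed $e$ contributes
$-(-1)^{|a|}c(ab)$, and the gap after it contributes $(-1)^{|a|}c(ab)$.
\end{prop}
\begin{proof}
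The first term is $(-1)^{|a'|}c(a'\,m(ze)\,b)$ if $a=a'z$, and
$-m(e\,c(b))$ if $a$ is empty. The second is
$(-1)^{|a|}c(a\,m(ez)\,b')$ if $b=zb'$, and $-(-1)^{|c|}m(c(a)\,e)$ if $b$ is
empty. Now apply \eqref{unit}.
\end{proof}

\begin{cor}\label{sub}
$\bar C$ is a subcomplex of $C$.
\end{cor}
\begin{proof}
These two terms cancel. In every other term of $(\partial c)(aeb)$ the
displayed $e$ is an argument of $c$ or of some $m_k$ with $k\neq2$.
\end{proof}

\section{Hochschild cohomology of $A_\infty$-algebras}
Let $A\neq0$ and fix a splitting $W=Re\oplus V$. In this section each letter
of a word is either $e$ or an element of $V$. The \emph{weight} of a word is
the number of its letters from $V$. Then $T=\bigoplus_nT_n$, where the words
of weight $n$ span
\[
T_n=P\otimes(V\otimes P)^{\otimes n},\qquad P=\bigoplus_{k\geq0}Re^k .
\]
Give $V\cong W/Re$ the differential induced by $m_1$, and give $P$ the
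differential
\[
\delta(e^k)=\begin{cases}-e^{k-1}&\text{if $k>0$ is even,}\\
0&\text{otherwise.}\end{cases}
\]
Write $\delta$ also for the tensor product differential on each $T_n$, and put
\[
\partial_0c=c\delta-(-1)^{|c|}m_1c .
\]
Let $F^n\subset C$ consist of the cochains which vanish on words of weight
less than $n$. This filtration is preserved by $\partial_0$. It is complete,
since $C=\prod_n\Hom(T_n,W)$ in each degree.

\begin{prop}\label{lead}
$(\partial-\partial_0)F^n\subset F^{n+1}$.
\end{prop}
\begin{proof}
Let $c\in F^n$, and consider \eqref{diff} for a word $x$ of weight at most
$n$. Any term in which $c$ is evaluated on words of smaller weight than $x$
is zero.

This disposes of the terms involving an $m_k$, $k\geq2$, which has no letter
$e$ of $x$ among its arguments. Indeed, such a term either merges at least
two letters from $V$ into one letter, or leaves a letter from $V$ outside
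$c$. By \eqref{unit}, only the terms with $m_1$ and the gaps next to a letter
$e$ remain.

In a term $c(a\,m_1(z)\,b)$ with $z\in V$, the component of $m_1(z)$ in $Re$
lowers the weight. So the terms with $m_1$ give $-(-1)^{|c|}m_1c(x)$ together
with the part of $c(\delta x)$ coming from the factors $V$.

Finally let $x=ae^kb$, where $e^k$ is a maximal run of units and $k\geq1$. By
Proposition~\ref{gaps}, the $k+1$ gaps next to its letters contribute
\[
\sum_{j=0}^k(-1)^{|a|+j-1}c(ae^{k-1}b)=(-1)^{|a|}c\bigl(a\,\delta(e^k)\,b\bigr).
\]
Summing over the runs gives the part of $c(\delta x)$ coming from the factors
$P$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{Laz}}]\label{norm}
For every unital $A_\infty$-algebra $A$ the subcomplex $\bar C^*(A,A)$ is a
chain deformation retract of $C^*(A,A)$. More precisely, there are a chain
map $r:C\to\bar C$ and a map $H:C\to C$ of degree $1$ such that
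\[
r|_{\bar C}=1,\qquad H|_{\bar C}=0,\qquad 1-r=\partial H+H\partial .
\]
In particular the two complexes have the same cohomology.
\end{theorem}
\begin{proof}
We may assume $A\neq0$. As a complex $P=R\oplus P_+$, where $P_+$ is the sum
of the contractible complexes $Re^{2k}\xrightarrow{\cong}Re^{2k-1}$, $k\geq1$.
Hence $T_n=V^{\otimes n}\oplus D_n$, where $D_n$ is spanned by the words
containing $e$. The complex $D_n$ is contractible, being a direct sum of
tensor products each having a factor $P_+$. Let $\sigma:T\to T$ be a
contraction on each $D_n$ and zero on each $V^{\otimes n}$, and put
$sc=c\sigma$. Then $s$ preserves the filtration and vanishes on $\bar C$, and
\[
\partial_0s+s\partial_0=1-p,
\]
where $p$ is the projection of $C$ onto $\bar C=\prod_n\Hom(V^{\otimes n},W)$.

Write the chain map $K=1-\partial s-s\partial$ as $p+N$. By
Proposition~\ref{lead} we have $NF^n\subset F^{n+1}$, and by
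Corollary~\ref{sub} we have $Np=0$. Therefore
$K^j=p(1+N+\dots+N^{j-1})+N^j$ and $sK^j=sN^j$. By completeness we may define
\[
r=\lim_{j\to\infty}K^j=p(1-N)^{-1},\qquad
H=\sum_{j\geq0}sK^j=s(1-N)^{-1}.
\]
Since $\partial$ preserves the filtration, it commutes with these limits. So
$r$ is a chain map and $\partial H+H\partial=\sum_j(1-K)K^j=1-r$. The formulas
show that $r$ is a retraction onto $\bar C$ and that $H$ vanishes there.
\end{proof}

\begin{rem}
The retraction is explicit. If $e^k$ is the first maximal run of units in
$ae^kb$, one can take $\sigma(ae^kb)=-(-1)^{|a|}ae^{k+1}b$ for odd $k$ and $0$
for even $k$. On a word of weight $n$ only the powers $N^j$ with $j\leq n$
contribute to $rc$ and $Hc$.
\end{rem}

\begin{rem}
The condition $m_0=0$ was used in Proposition~\ref{lead}, and it cannot be
dropped, cf.\ \cite[Appendix A]{She}. Take $A=R$ and $m_0=he$ with $h$
invertible of degree $-2$. Then $(\partial c)(e^k)$ is zero for odd $k$ and
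equals $hc(e^{k+1})+c(\delta e^k)$ for even $k$. So $C$ is acyclic, whereas
$\bar C=Re$ has zero differential.
\end{rem}

\section{Moore algebras}
The $A_\infty$ identities need not be checked on words containing the unit.
This is a known fact, underlying the description of unital structures by
curved bar constructions (see \cite{Bur}). We include the proof.

\begin{prop}\label{auto}
Let $m:TW\to W$ and $m':TW'\to W'$ be maps of degree $-1$ with $m_0=m'_0=0$
satisfying \eqref{unit}. Let $f:TW\to W'$ be a unital map of degree $0$ with
$f_0=0$. Then $m\hat m$ and $f\hat m-m'\hat f$ vanish on every word $aeb$.
\end{prop}
\begin{proof}
We have $\hat f(aeb)=\hat f(a)\,e'\hat f(b)$ and
\[
\hat m(aeb)=\hat m(a)\,eb-(-1)^{|a|}ae\,\hat m(b)+\kappa\,ab .
\]
Here $\kappa=1$ if only $a$ is empty, $\kappa=-(-1)^{|a|}$ if only $b$ is
empty, and $\kappa=0$ otherwise. In each case \eqref{unit} gives
$m\hat m(aeb)=-\kappa\,m(ab)+\kappa\,m(ab)$ and
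$f\hat m(aeb)=\kappa f(ab)=m'\hat f(aeb)$.
\end{proof}

\begin{defi}
A \emph{Moore algebra of degree $d$} is an $A_\infty$ structure with unit $e$
on the free module $W=Re\oplus Ry$, where $|y|=d+2$. It is called even or odd
according to the parity of $d$.
\end{defi}

\begin{theorem}[{\cite[Theorem 5.2]{Laz}}]\label{rep}
The Moore algebras of degree $d$ are given by the formulas
\begin{align*}
&m(y^i)=u_ie &&(d\text{ even}),\\
&m(y^{2i-1})=0,\quad m(y^{2i})=v_iy+w_ie &&(d\text{ odd}),
\end{align*}
for $i\geq1$, where $u_i,v_i,w_i\in R$ are arbitrary elements of degrees
$i(d+2)-2$, $2i(d+2)-d-3$ and $2i(d+2)-2$ respectively. Thus the set of Moore
algebras of degree $d$, as a functor of $R$, is represented by
$\mathbb Z[u_1,u_2,\ldots]$ for even $d$ and by
$\mathbb Z[v_1,w_1,v_2,w_2,\ldots]$ for odd $d$.
\end{theorem}
\begin{proof}
The formulas are forced by degrees, because $R$ is even, and together with
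\eqref{unit} they determine $m$. By Proposition~\ref{auto} it remains to see
that $m\hat m(y^n)=0$. When the inner operation produces a multiple of $e$,
the outer one must be $m_2$, and we get a multiple of
$m(ey)+(-1)^{|y|}m(ye)=0$. When it produces $v_iy$, the letter $y$ is odd and
we get $v_i\sum_{j=0}^{k-1}(-1)^jm(y^k)$ with $k=n-2i+1$. The signs cancel for
even $k$, and $m(y^k)=0$ for odd $k$.
\end{proof}

\section{Classification problem}
Fix an even integer $d$ and a variable $t$ of degree $-d-2$. For a graded
module $M$, let $M[[t]]$ be the graded module of homogeneous power series.
Multilinear maps are extended to such series coefficientwise. By
Theorem~\ref{rep}, the Moore algebras of degree $d$ are the algebras $A_u$
indexed by the series $u=\sum_{i\geq1}u_it^i$ of degree $-2$. Let $\Gamma$ be
the group, under substitution, of series
$\varphi=\varphi_1t+\varphi_2t^2+\cdots$ of degree $|t|$ with $\varphi_1$
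invertible.

Let $B\neq0$ be any $A_\infty$-algebra, and now put $W=\Sigma B$. For
$\beta=\sum_{i\geq1}\beta_it^i\in W[[t]]$ of degree $0$ put
$G_\beta=\sum_{k\geq0}\beta^k\in T[[t]]$. Since $\beta$ is even,
\begin{equation}\label{grp}
\hat m(G_\beta)=G_\beta\,m(G_\beta)\,G_\beta .
\end{equation}
As in \cite{FOOO}, we say that $\beta$ \emph{has potential} $u$ if
$m(G_\beta)=ue$.

\begin{prop}\label{mor}
The assignment $f\mapsto\beta=\sum_if(y^i)t^i$ is a bijection between
morphisms $A_u\to B$ and series with potential $u$. The morphism $f$ is a weak
equivalence if and only if $H_*(W/Re)$ is free on the class of $\beta_1$.
\end{prop}
\begin{proof}
Unital maps $f$ correspond bijectively to series $\beta$. By
Proposition~\ref{auto}, $f$ is a morphism exactly when $f\hat m$ and $m\hat f$
agree on $G_{ty}=\sum_kt^ky^k$. Their values there are
$f(uG_{ty}eG_{ty})=ue$ and $m(G_\beta)$. The second assertion follows from the
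five lemma, as $f_1$ is an isomorphism on the subcomplexes $Re$.
\end{proof}

If $B$ is a Moore algebra $A_u$, then $\beta=\varphi y$ for some
$\varphi\in tR[[t]]$, and its potential is $u\circ\varphi$. This gives the
following.

\begin{cor}\label{direct}
Weak equivalences $A_v\to A_u$ correspond bijectively to the elements
$\varphi\in\Gamma$ with $v=u\circ\varphi$.\qed
\end{cor}

A chain of weak equivalences may pass through algebras which are not Moore
algebras. The next result is needed only to deal with these.

\begin{prop}\label{chain}
Suppose that $B\neq0$ and that $H_*(W/Re)$ is free on one generator of degree
$d+2$.

$(i)$ There is a weak equivalence $A_u\to B$ for some $u$.

$(ii)$ If $A_u\to B$ and $A_v\to B$ are weak equivalences, then
$v=u\circ\varphi$ for some $\varphi\in\Gamma$.
\end{prop}
\begin{proof}
We write $x_0$ for the constant term of $x\in W[[t]]$.

$(i)$ Start with $\beta=\beta_1t$, where $\beta_1$ represents the generator.
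Then $m(G_\beta)=ue+t^nx$ for some $u$ and $x$, with $n=2$. Suppose such an
equation holds for some $n\geq2$. Apply $m$ to \eqref{grp}. Since
$m(G_\beta eG_\beta)=\beta-\beta=0$, we obtain $m(G_\beta xG_\beta)=0$, and so
$m_1x_0=0$. As $x_0$ is odd, the hypothesis gives $x_0\in m_1q+Re$ for some
$q\in W$. Replacing $\beta$ by $\beta-t^nq$ increases $n$. In the limit
$\beta$ has a potential, and Proposition~\ref{mor} applies.

$(ii)$ Let $\beta$ and $\gamma$ be the corresponding series, with potentials
$u$ and $v$. For any $\varphi\in tR[[t]]$ of degree $|t|$ the series
$\beta\circ\varphi$ has potential $u\circ\varphi$. Put
$L_\varphi z=m(G_{\beta\circ\varphi}\,z\,G_\gamma)$ for $z\in W[[t]]$, so that
$L_\varphi\equiv m_1\bmod t$. For odd $z$, by \eqref{grp} and \eqref{unit},
the identity $m\hat m(G_{\beta\circ\varphi}\,z\,G_\gamma)=0$ reads
\begin{equation}\label{mf}
L_\varphi^2z=(v-u\circ\varphi)z .
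\end{equation}
We construct successively, for $n=1,2,\ldots$, a series $\varphi$ and a series
$z\equiv e\bmod t$ such that $L_\varphi z=t^nx$ for some $x$. For $n=1$ take
$\varphi=0$ and $z=e$; then $L_\varphi z=\gamma$ and $x_0=\gamma_1$.

Given $\varphi$ and $z$, apply $\epsilon$ to \eqref{mf}. Since $\epsilon(z)$
is invertible, $t^n$ divides $v-u\circ\varphi$. The coefficient of $t^n$ in
\eqref{mf} then shows that $m_1x_0\in Re$. As $x_0$ is even and $e$ is odd,
the hypothesis gives $x_0=\rho\beta_1+m_1q$ with $\rho\in R$ and $q\in W$.
Replace $\varphi$ by $\varphi+\rho t^n$ and $z$ by $z-t^nq$. Modulo $t^{n+1}$
this changes $L_\varphi z$ by
\[
t^n\bigl(\rho\,m(\beta_1e)-m_1q\bigr)=-t^nx_0,
\]
so it increases $n$. In the limit $v=u\circ\varphi$. The first step gives
$[\gamma_1]=\varphi_1[\beta_1]$ in $H_*(W/Re)$. Both classes are free
generators, so $\varphi_1$ is invertible.
\end{proof}

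\begin{theorem}[{\cite[Theorem 6.1]{Laz}}]\label{class}
For even $d$, the assignment $u\mapsto A_u$ induces a bijection from the
orbits of $\Gamma$, acting by substitution on the series of degree $-2$
without constant term, to the weak equivalence classes of Moore algebras of
degree $d$ over $R$.
\end{theorem}
\begin{proof}
The map is well defined by Corollary~\ref{direct} and surjective by
Theorem~\ref{rep}. Consider a chain of weak equivalences joining $A_u$ to
$A_v$. If it contains the zero algebra, both ends are acyclic. Then $u_1$ and
$v_1$ are invertible, and $u\circ\varphi=v$ can be solved term by term with
$\varphi\in\Gamma$.

Otherwise each arrow induces a quasi-isomorphism of the complexes $W/Re$. So
Proposition~\ref{chain} attaches to each member $B$ of the chain a single
orbit, that of any series $w$ for which there is a weak equivalence
$A_w\to B$. Composing with an arrow $B\to B'$ shows that adjacent members have
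the same orbit. Hence $u$ and $v$ lie in one orbit.
\end{proof}

\section{Cohomology of Moore algebras}
Theorem~\ref{norm} reduces the Hochschild complex of an even Moore algebra to
a complex with two terms.

\begin{prop}[{cf.\ \cite[Proposition 7.1]{Laz}}]
The complex $C^*(A_u,A_u)$ deformation retracts onto
\[
R[[t]]\,y\longrightarrow R[[t]]\,e,\qquad hy\longmapsto-u'h\,e,
\]
where $u'=du/dt$. In particular, if $u_1$ is not a zero divisor, its
cohomology is $R[[t]]/(u')$, generated by the class of $e$.
\end{prop}
\begin{proof}
Put $G=G_{ty}$. Evaluation on $G$ identifies normalized cochains with series
$ge+hy$, where $g,h\in R[[t]]$. A normalized $c$ vanishes on $\hat m(G)=uGeG$,
so $(\partial c)(G)=-(-1)^{|c|}m(G\,c(G)\,G)$. Now $m(GeG)=0$ and
\[
m(GyG)=\sum_{i,j\geq0}u_{i+j+1}t^{i+j}e=u'e ,
\]
which gives the stated differential. If the constant term $u_1$ of $u'$ is not
a zero divisor, multiplication by $u'$ is injective.
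\end{proof}

{\bf Concluding remarks.} Freeness of $A$ entered the proof of
Theorem~\ref{norm} only through Proposition~\ref{split}. The argument
therefore applies whenever the unit map $R\to A$ splits as a map of graded
modules, which includes every nonzero algebra in the sense of \cite{Laz}. Our
retraction depends on the chosen splitting. The longer construction of
\cite{Laz} involves no such choice.

\end{document}
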